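\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Unimodality and holomorphy on $L^1$]
{The Ritt property of unimodal distributions and holomorphy of L\'evy semigroups on $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the total variation norm of a L\'evy generator applied to a mixture of smooth measures. It follows that a unimodal probability measure on $\Z$ is Ritt on $\ell^1$ exactly when it has bounded angular ratio. Every symmetric unimodal measure is Ritt, with an absolute constant, which answers a question of Cuny. Likewise, a L\'evy semigroup on $\R^d$ with star unimodal L\'evy measure is holomorphic on $L^1$ whenever it is holomorphic on $L^2$. The symmetric semigroups of this kind, and all rotation invariant ones when $d\ge2$, are holomorphic on $L^1$ in the whole right half-plane. No moment or scaling conditions are imposed.
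\end{abstract}

\maketitle

\section{Introduction}

Convolution powers and convolution semigroups are basic objects of probability and ergodic theory, and one often needs to know how regularly they depend on time. On $L^2$ this can be read off from the Fourier transform. Regularity on $L^1$ is harder to detect. It is also more useful, since it passes to the averages of any bounded group representation on any Banach space. This paper concerns the passage from $L^2$ to $L^1$.

Products of measures will mean convolutions, and $\|\cdot\|$ is the total variation norm. A probability measure $\mu$ on $\Z^d$ is called \emph{Ritt} if
\[
R(\mu):=\sup_{n\ge0}\,(n+1)\|\mu^n-\mu^{n+1}\|<\infty .
\]
It has \emph{bounded angular ratio} if, with the convention $0/0=0$,
\[
\beta(\mu):=\sup_\xi\frac{|1-\widehat\mu(\xi)|}{1-|\widehat\mu(\xi)|}<\infty .
\]
The second property is the $\ell^2$ version of the first, and is necessary for it. For a convolution semigroup $(\mu_t)_{t\ge0}$ on $\R^d$ with $\widehat\mu_t=e^{-t\Psi}$, the corresponding quantities are
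\[
Y(\Psi):=\sup_{t>0}\Big\|t\frac{d\mu_t}{dt}\Big\|,\qquad
\kappa(\Psi):=\sup_\xi\frac{|\Psi(\xi)|}{\re\Psi(\xi)} .
\]
They are finite exactly when the semigroup is bounded holomorphic on $L^1$ and on $L^2$, respectively.

Dungey \cite{D2} and Cuny \cite{Cu} raised the problem of when the $\ell^2$ condition suffices. In the closing section of \cite{Cu} the following question is singled out. Let $\mu$ be a symmetric probability measure on $\Z$ with $\mu(0)\ge\mu(1)\ge\mu(2)\ge\cdots$. Must $\mu$ be Ritt? The powers of such measures satisfy a weak type $(1,1)$ maximal inequality \cite{BJR}.

The affirmative results known to us need either moments or much more regularity than monotonicity. Centered aperiodic measures of finite variance, and measures with sufficiently regular tails, are treated in \cite{D1,D2,Cu}. Completely monotone sequences are treated in \cite{Cu,GT3}.

The situation in continuous time is similar. Sufficient conditions for subordinators go back to \cite{CK}, and for complete Bernstein functions the sector condition was shown to suffice in \cite{GT2}. The same paper shows that subordination preserves holomorphy and its angle, which covers subordinate Brownian motions. Under scaling assumptions on $\Psi$ one can use gradient bounds such as those of \cite{SSW}.

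We answer Cuny's question affirmatively, and prove more. If $\mu$ on $\Z^d$ decreases away from the origin, or if the L\'evy measure of $\Psi$ is star unimodal, then, respectively,
\[
\frac{\beta(\mu)}{2e}\le R(\mu)\le C\beta(\mu),\qquad
\frac{\kappa(\Psi)}{e}\le Y(\Psi)\le C\kappa(\Psi),
\]
where $C$ depends only on $d$ (Corollaries \ref{answer} and \ref{star}). Symmetry is not assumed. If $\Psi$ is real with star unimodal L\'evy measure, or if $d\ge2$ and $\Psi$ is any rotation invariant exponent, we obtain the best possible angle $\pi/2$ (Theorem \ref{angle}).

The method comes from Gomilko and Tomilov \cite{GT1}, who proved that subordination preserves holomorphy by checking Yosida's condition. They bound the effect of one jump of size $s$ at time $\tau$ by the kernel $s/(s+\tau)$. The integral of this kernel against the L\'evy measure and the law of the subordinator at time $t$ is at most $1/t$, whatever the subordinator. In our problem no holomorphic semigroup is given in advance. However, a unimodal measure is a mixture of uniform distributions on segments, and the squares of the segments met up to time $t$ add up to a matrix-valued subordinator. The kernel of \cite{GT1} has a matrix version whose integral is at most $d/t$. To reach complex times we add a selection argument in the spirit of Clarkson and Shor \cite{CS}.

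\section{Preliminaries}

\subsection{Function theory}
Positive constants $c,C$ depend only on $d$ and may change from line to line. We put $\widehat\mu(\xi)=\int e^{i\ip\xi x}\mu(dx)$. For a continuous function $f$ on $\R^d$, let $\|f\|=\|\mu\|$ if $f=\widehat\mu$ for a finite complex measure $\mu$, and $\|f\|=\infty$ otherwise.

By \cite[Theorem 1.9.1]{Ru}, $\|f\|$ is the supremum of $|\sum c_jf(\xi_j)|$ over all trigonometric polynomials $\sum c_je^{i\ip{\xi_j}x}$ bounded by $1$. Hence this norm is lower semicontinuous under pointwise convergence and satisfies Minkowski's integral inequality. It is invariant under invertible linear substitutions. The Cauchy--Schwarz inequality and Plancherel's theorem give
\begin{equation}\label{sob}
\|f\|\le C\max_{|\alpha|\le d}\|\partial^\alpha f\|_{L^2}.
\end{equation}

A \emph{L\'evy exponent} is a function
\begin{equation}\label{LK}
\Phi(\xi)=-i\ip b\xi+\ip{Q\xi}\xi+\int\big(1-e^{i\ip\xi x}+i\ip\xi x1_{\{|x|\le1\}}\big)\,\nu(dx),
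\end{equation}
where $b\in\R^d$, $Q$ is positive semidefinite, and the L\'evy measure $\nu$ on $\R^d\setminus\{0\}$ integrates $\min(1,|x|^2)$. We write $\Phi\sim(b,Q,\nu)$. The function $|\Phi|^{1/2}$ is subadditive \cite[\S7]{BF}. We shall use the standard estimate (cf.\ \cite{Pr})
\begin{equation}\label{pruitt}
|b|+h\le C\sup_{|\xi|\le1}|\Phi(\xi)|,\qquad h:=\tr Q+\int\min(1,|x|^2)\,\nu(dx).
\end{equation}
To see it, note that $\int_0^1\re\Phi(se_i)\,ds\ge c\,(Q_{ii}+\int\min(1,x_i^2)\,d\nu)$ for every $i$, and that $|\im\Phi(\xi)+\ip b\xi|\le h$ for $|\xi|\le1$.

Let $S$ be a random variable with density $d\,s^{d-1}$ on $[0,1]$, and let $\sigma_a$ be the law of $Sa$, $a\in\R^d$. A L\'evy measure or a probability measure is \emph{star unimodal} if it has the form $\int\sigma_a\,\gamma(da)$, where $\gamma$ is a measure of the same kind; see \cite{DJ}. This class contains the measures whose density is non-increasing along each ray from the origin. It also contains the L\'evy measures of all stable and all self-decomposable laws, which may be singular.

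We now define the functional that will control our norms. For a positive definite matrix $V$ and a continuous function $\Phi$, put
\[
|x|_V^2:=\ip{V^{-1}x}x,\qquad \Phi^*(V):=\sup\{|\Phi(\xi)|:\ip{V\xi}\xi\le1\}.
\]
For a random positive definite matrix $V$, put
\[
J[V,\Phi]:=\E\,\Phi^*(V).
\]
We need $J$ for functions of the form
\begin{equation}\label{phi}
\varphi(\xi)=\ip{Q\xi}\xi+\int\min(1,\ip a\xi^2)\,\gamma(da).
\end{equation}
When $\gamma$ is a measure on pairs $(y,a)$, we use the same formula with the integral taken over all pairs. Since $\ip a\xi^2\le|a|_V^2\ip{V\xi}\xi$, we have
\begin{equation}\label{phistar}
\varphi^*(V)\le\tr(V^{-1}Q)+2\int k_V(a)\,\gamma(da),
\end{equation}
where
\[
k_V(a):=\frac{|a|_V^2}{1+|a|_V^2}=\ip{(V+aa^T)^{-1}a}a .
\]
For $d=1$ this is $a^2/(a^2+V)$, the kernel of \cite{GT1}.

\begin{example}\label{exJ}
$a)$ Let $\gamma$ be finite, let $Q$ be invertible, and let $\omega$ be a Poisson point process with intensity $t\gamma$. Put $V=tQ+\sum_{a\in\omega}aa^T$. Then
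\[
d=\tr(V^{-1}V)=t\tr(V^{-1}Q)+\sum_{a\in\omega}\ip{V^{-1}a}a .
\]
Mecke's formula \cite[Theorem 4.1]{LP} states that
\[
\E\sum_{a\in\omega}f(a,\omega)=t\int\E f(a,\omega+\delta_a)\,\gamma(da),\qquad f\ge0 .
\]
So the sum over $\omega$ has expectation $t\,\E\int k_V\,d\gamma$, and \eqref{phistar} gives
\begin{equation}\label{Jcont}
J[V,\varphi]\le 2d/t .
\end{equation}
For $d=1$ this computation amounts to the bound $\int_0^\infty e^{-t\psi}\psi'\le1/t$ of \cite{GT1}, for the Bernstein function $\psi(s)=Qs+\int(1-e^{-sa^2})\,\gamma(da)$.

$b)$ Let $Q=0$, let $\gamma$ be a probability measure, and let $a_0,\dots,a_n$ be independent with law $\gamma$. Put $V=I+\sum_{j=1}^na_ja_j^T$ and $W=V+a_0a_0^T$. The $n+1$ variables $\ip{W^{-1}a_j}{a_j}$ have the same law, and their sum is at most $d$. The one with $j=0$ is $k_V(a_0)$. Therefore
\begin{equation}\label{Jdisc}
J[V,\varphi]\le 2d/(n+1).
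\end{equation}
\end{example}

\subsection{Holomorphic semigroups and smooth measures}
Let $\Psi$ be a L\'evy exponent and $\widehat\mu_t=e^{-t\Psi}$. Convolution by $\mu_t$ is a contraction $C_0$-semigroup on $L^p(\R^d)$, $1\le p<\infty$. Its negative generator $A$ is the Fourier multiplier $\Psi$. The norm of $Ae^{-tA}$ is $\|\Psi e^{-t\Psi}\|$ on $L^1$ and $\sup|\Psi e^{-t\Psi}|$ on $L^2$.

By Yosida's theorem, a bounded $C_0$-semigroup is holomorphic if and only if $e^{-tA}$ maps into the domain of $A$ and
\begin{equation}\label{yos}
\|Ae^{-tA}\|\le c_0+c_1/t,\qquad t>0,
\end{equation}
for some $c_0,c_1$. It is bounded holomorphic, that is, bounded in a sector, if and only if one can take $c_0=0$. See \cite[Theorem II.4.6]{EN} and \cite[Section 2.2]{GT1}.

The $L^2$ conditions are necessary in a quantitative form:
\begin{equation}\label{lower}
\kappa(\Psi)\le eY(\Psi),\qquad \beta(\mu)\le2eR(\mu).
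\end{equation}
For the first inequality, maximize $t|\Psi|e^{-t\re\Psi}$ over $t$. For the second, let $w=\widehat\mu(\xi)$, so that $(n+1)|w|^n|1-w|\le R(\mu)$ for all $n$. If $|w|=1$, let $n\to\infty$. Otherwise take $n+1=\lfloor(1-|w|)^{-1}\rfloor$, for which $|w|^n\ge1/e$.

Next we measure the smoothing produced by segments. For $y,a\in\R^d$, let $U_{y,a}$ be the uniform distribution on $[y,y+a]$. For $y\in\Z^d$ and $a=\ell e_i$ with an integer $\ell\ge0$, let $U^{\Z}_{y,a}$ be the uniform distribution on the \emph{lattice segment} $\{y,y+e_i,\dots,y+\ell e_i\}$. Let $u$ be the uniform distribution on $[0,1]^d$, and let $\partial_x$ denote the distributional derivative along the vector $x$.

\begin{prop}\label{smooth}
There is $L=L(d)$ such that
\begin{equation}\label{sm}
\|\partial_xP\|\le L|x|_V,\qquad x\in\R^d,
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(i)] $V=\sum_{j=1}^na_ja_j^T$ is invertible and $P$ is the law of $\sum T_ja_j$. Here the $T_j$ are independent, and each is standard Gaussian or has density $2\cos^2\pi s$ on $[-1/2,1/2]$.
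\item[(ii)] $V=I+\sum_{j=1}^na_ja_j^T$ and $P=u\prod_{j=1}^nU^{\Z}_{y_j,a_j}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) This is the usual argument for Stam's inequality \cite{St}. Put $v_j=\ip{V^{-1}x}{a_j}$, so that $\sum v_ja_j=x$ and $\sum v_j^2=|x|_V^2$. Let $p_j$ be the density of $T_j$, and let $p$ be the joint density. Under the map $s\mapsto\sum s_ja_j$, the measure $\partial_xP$ is the image of
\[
\partial_vp=p(s)\sum_jv_j\,p_j'(s_j)/p_j(s_j).
\]
The variables $(p_j'/p_j)(T_j)$ are independent and centered, with variance $1$ or $4\pi^2$. Hence $\|\partial_xP\|\le2\pi|x|_V$.

(ii) The measure $\prod U^{\Z}_{y_j,a_j}$ is a tensor product of distributions $P_1,\dots,P_d$ on $\Z$. Each $P_i$ is a convolution of uniform distributions on intervals, so it is log-concave \cite{KG}. Its variance is at least $(V_{ii}-1)/12$.

Let $M=\max P_i$, attained at $n_0$, and let $l=\lceil2/M\rceil$. Since $P_i$ is unimodal with mass $1$, we have $P_i(n_0\pm l)\le M/2$. Log-concavity then gives $P_i(n_0+n)\le M2^{-|n|/l}$ for $|n|\ge l$. So the variance is at most $CMl^3\le C/M^2$ (see \cite{BMM} for sharper bounds). As $M\le1$, it follows that
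\[
\|\partial_{e_i}P\|\le\|(\delta_0-\delta_1)P_i\|=2M\le CV_{ii}^{-1/2}.
\]
The matrix $V$ is diagonal, so this implies \eqref{sm}.
\end{proof}

We fix such an $L$, and call a probability measure $P$ \emph{$V$-smooth} if it satisfies \eqref{sm}. This property is preserved by convolution with any probability measure. Finally, for every finite complex measure $\eta$ on $\Z^d$,
\begin{equation}\label{interp}
\|\eta\|\le C\|\eta u^2\|.
\end{equation}
Indeed, the density of $\eta u^2$ is a translate of the multi-affine interpolation of $\eta$, and all norms on the multi-affine functions on a unit cube are equivalent.

\section{Main results}

To verify Yosida's condition we must bound $\|\Psi e^{-t\Psi}\|$. As in \cite{GT1}, we first separate the two factors and estimate a general product by the functional $J$.

\begin{thm}\label{main}
Let $(P,V)$ be a random pair such that the probability measure $P$ is $V$-smooth, and let $g=\E\widehat P$. Then every L\'evy exponent $\Phi$ satisfies
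\[
\|\Phi g^2\|\le C\,J[V,\Phi].
\]
\end{thm}

\begin{proof}
Let $(P_1,V_1)$ and $(P_2,V_2)$ be independent copies of $(P,V)$. Then $\Phi g^2=\E[\Phi\widehat P_1\widehat P_2]$, so it suffices to prove that
\begin{equation}\label{fixed}
\|\Phi\widehat P_1\widehat P_2\|\le C\big(\Phi^*(V_1)+\Phi^*(V_2)\big)
\end{equation}
for fixed pairs. After a linear change of variables we may assume that $|x|^2=|x|_{V_1}^2+|x|_{V_2}^2$. Then $\Pi=P_1P_2$ satisfies
\[
\|\partial_x\Pi\|\le L|x|,\qquad \|\partial_x^2\Pi\|\le\|\partial_xP_1\|\,\|\partial_xP_2\|\le L^2|x|^2 .
\]
Taylor's formula gives the kernel estimate
\[
\big\|\Pi-\delta_x\Pi-1_{\{|x|\le1\}}\partial_x\Pi\big\|\le C\min(1,|x|^2).
\]
Let $\Phi\sim(b,Q,\nu)$ in the new coordinates. By \eqref{LK}, $\Phi\widehat\Pi$ is the Fourier transform of
\[
\partial_b\Pi-\sum_{i,j}Q_{ij}\partial_{e_i}\partial_{e_j}\Pi+\int\big(\Pi-\delta_x\Pi-1_{\{|x|\le1\}}\partial_x\Pi\big)\,\nu(dx).
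\]
Diagonalizing $Q$ and using \eqref{pruitt}, we obtain
\[
\|\Phi\widehat\Pi\|\le C(|b|+h)\le C\sup_{|\xi|\le1}|\Phi(\xi)|.
\]
The ellipsoid $B_i=\{\xi:\ip{V_i\xi}\xi\le1\}$ has support function $|x|_{V_i}$, and $|x|\le|x|_{V_1}+|x|_{V_2}$. So the unit ball lies in $B_1+B_2$. Now \eqref{fixed} follows from the subadditivity of $|\Phi|^{1/2}$.
\end{proof}

For $g=e^{-t\Psi/2}$ we obtain a comparison principle. It turns a pointwise inequality between symbols into an estimate on $L^1$.

\begin{cor}\label{comp}
Let $\Psi\sim(b,Q,\nu)$. Let $\gamma$ be a measure on pairs $(y,a)$, $a\ne0$, such that
\[
\int\min(1,|a|^2)\,d\gamma<\infty,\qquad \int U_{y,a}\,d\gamma\le\nu,
\]
and define $\varphi$ by \eqref{phi}. If $\Phi$ is a L\'evy exponent with $|\Phi|\le K_0+K_1\varphi$, where $K_0,K_1\ge0$, then
\[
\|\Phi e^{-t\Psi}\|\le C(K_0+K_1/t),\qquad t>0 .
\]
\end{cor}

\begin{proof}
Replacing $Q$ by $Q+\varepsilon I$ preserves the hypotheses. By lower semicontinuity we may therefore assume that $Q$ is invertible. Let $\gamma_n$ be the restriction of $\gamma$ to $\{|a|>1/n\}$. It is finite. Define $\varphi_n$ by \eqref{phi} from $Q$ and $\gamma_n$.

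Let $\rho_{y,a}$ be the law of $y+(T+\frac12)a$, where $T$ has density $2\cos^2\pi s$ on $[-1/2,1/2]$. Since $\rho_{y,a}\le2U_{y,a}$, the function
\[
\Psi(\xi)-\frac14\ip{Q\xi}\xi-\frac12\int\big(1-\widehat\rho_{y,a}(\xi)\big)\,d\gamma_n
\]
is again a L\'evy exponent. Put $s=t/4$, and let $\omega$ be a Poisson point process with intensity $s\gamma_n$. Then
\[
e^{-t\Psi/2}=\E\widehat P,\qquad P=\eta\,G\prod_{(y,a)\in\omega}\rho_{y,a},
\]
where $\eta$ is a fixed probability measure and $G$ is the centered Gaussian law with covariance $sQ$. By Proposition \ref{smooth}(i), $P$ is $V$-smooth for $V=sQ+\sum_\omega aa^T$.

Theorem \ref{main}, the inequality $V\ge sQ$ and \eqref{Jcont} give
\[
\|\Phi e^{-t\Psi}\|\le C\big(K_0+K_1J[V,\varphi]\big),\qquad
J[V,\varphi]\le\frac{2d}s+(\varphi-\varphi_n)^*(sQ).
\]
The last term is at most $\int\min(1,|a|_{sQ}^2)\,d(\gamma-\gamma_n)$, which tends to $0$ as $n\to\infty$.
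\end{proof}

\begin{cor}\label{star}
Let $\Psi$ have a star unimodal L\'evy measure. Then its semigroup is holomorphic on $L^1$ if and only if it is holomorphic on $L^2$. The same holds for bounded holomorphy, and
\[
e^{-1}\kappa(\Psi)\le Y(\Psi)\le C\kappa(\Psi).
\]
\end{cor}

\begin{proof}
Write $\nu=\int\sigma_a\,\gamma(da)$. Since $\sigma_a\ge d2^{-d}U_{a/2,a/2}$, Corollary \ref{comp} applies with
\[
\varphi(\xi)=\ip{Q\xi}\xi+d2^{-d}\int\min(1,\ip a\xi^2/4)\,\gamma(da).
\]
Moreover $1-\re\widehat\sigma_a(\xi)\le2\min(1,\ip a\xi^2)$, so $\re\Psi\le C\varphi$.

If \eqref{yos} holds on $L^2$, the choice $t=(1+\re\Psi(\xi))^{-1}$ shows that $|\Psi|\le K_0+K_1\re\Psi$ for some constants. Corollary \ref{comp} with $\Phi=\Psi$ then gives \eqref{yos} on $L^1$. If $\kappa(\Psi)<\infty$, we may take $K_0=0$ and $K_1=\kappa(\Psi)$. The converse statements follow from $\sup|f|\le\|f\|$ and \eqref{lower}.
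\end{proof}

\begin{rem}
Let $\psi(z)=bz+\int_0^\infty(1-e^{-zs})m(s)\,ds$ be a Bernstein function with non-increasing density $m$. Apply Corollary \ref{star} to $\Psi(\xi)=\psi(-i\xi)$. It shows that if $\psi(i\R)$ lies in a sector $|\arg z|\le\theta<\pi/2$, then the subordinated semigroup $\int e^{-sA}\mu_t(ds)$ is bounded holomorphic for every bounded $C_0$-semigroup $(e^{-sA})$. Translations on $L^2(\R)$ show that this condition is necessary. For completely monotone $m$ the criterion is due to \cite{GT2}.
\end{rem}

We turn to convolution powers on the lattice.

\begin{cor}\label{lattice}
Let $\mu=\int U^{\Z}_{y,a}\,d\gamma$, where $\gamma$ is a probability measure on lattice segments, and define $\varphi$ by \eqref{phi} with $Q=0$. If $|1-\widehat\mu|\le K\varphi$ on $[-\pi,\pi]^d$, then $R(\mu)\le CK$.
\end{cor}

\begin{proof}
Draw $n\ge0$ segments independently from $\gamma$, and let $P$ and $V$ be as in Proposition \ref{smooth}(ii). Then $\E P=u\mu^n$. Since $V\ge I$, the ellipsoid $\{\ip{V\xi}\xi\le1\}$ lies in $[-\pi,\pi]^d$. The function $\Phi=1-\widehat\mu$ is a L\'evy exponent. Hence \eqref{interp}, Theorem \ref{main} and \eqref{Jdisc} give
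\[
\|(\delta_0-\mu)\mu^{2n}\|\le C\big\|\Phi\,(\widehat u\,\widehat\mu^{\,n})^2\big\|\le CK\,J[V,\varphi]\le\frac{CK}{n+1}.
\]
Multiplying by $\mu$ gives the same bound for odd powers.
\end{proof}

We say that $\mu$ \emph{decreases away from the origin} if, on every lattice line parallel to some $e_i$, it is non-decreasing for $x_i\le0$ and non-increasing for $x_i\ge0$. For $d=1$ this means unimodal with mode $0$. In any dimension, it holds when $\mu(x)$ is a non-increasing function of $|x|$. The next statement contains the answer to Cuny's question.

\begin{cor}\label{answer}
Let $\mu$ be a probability measure on $\Z^d$ which decreases away from the origin. Then
\[
(2e)^{-1}\beta(\mu)\le R(\mu)\le C\kappa(1-\widehat\mu)\le C\beta(\mu).
\]
If $\mu$ is also symmetric, then $\|\mu^n-\mu^{n+1}\|\le C/(n+1)$ for all $n\ge0$.
\end{cor}

\begin{proof}
Fix $i$. On each line parallel to $e_i$, the non-empty sets $\{\mu>s\}$, $s>0$, are lattice segments containing the point with $x_i=0$. Integrating their indicators over $s$ and summing over the lines, we get $\mu=\int U^{\Z}_{y,a}\,d\gamma_i$. Here $\gamma_i$ is a probability measure on segments with $a=\ell e_i$, along which $|x_i|\le\ell$.

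Put $\gamma=d^{-1}\sum_i\gamma_i$. Then
\begin{equation}\label{layer}
1-\re\widehat\mu(\xi)\le2d\sum_i\int\min(1,\xi_i^2x_i^2)\,\mu(dx)\le2d^2\varphi(\xi).
\end{equation}
So Corollary \ref{lattice} applies with $K=2d^2\kappa(1-\widehat\mu)$. The other inequalities follow from \eqref{lower} and from $\re\widehat\mu\le|\widehat\mu|$. For symmetric $\mu$ the function $1-\widehat\mu$ is real, so $\kappa(1-\widehat\mu)\le1$.
\end{proof}

\begin{rem}
Let $d=1$.

$a)$ The criterion can be stated without the Fourier transform. Let $\mu$ be as in Corollary \ref{answer}, and put $H(r)=\sum_j\min(1,j^2/r^2)\mu(j)$. We have $1-|\widehat{U^{\Z}_{y,a}}(\xi)|\ge c\min(1,a^2\xi^2)$ for $|\xi|\le\pi$. Together with \eqref{layer}, this shows that $1-\re\widehat\mu(\xi)$ is comparable to $H(1/|\xi|)$. Also, $\im\widehat\mu(\xi)$ differs from $\xi\sum_{|j|\le1/|\xi|}j\mu(j)$ by at most $H(1/|\xi|)$. Hence $\mu$ is Ritt if and only if
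\[
\Big|\sum_{|j|\le r}j\mu(j)\Big|=O(rH(r)),\qquad r\ge1 .
\]

$b)$ Suppose only that $\mu$ charges two consecutive integers, and that $\mu(j)$ and $\mu(-j)$ are non-increasing for large $j$. Decompose the two tails into level sets, and represent the remaining mass by one-point segments. This gives $1-\re\widehat\mu\le K(\xi^2+\varphi_1)$ for some $K$, where $\varphi_1$ corresponds to this representation. A second representation, containing a two-point segment, has $\varphi_2\ge K^{-1}\xi^2$ on $[-\pi,\pi]$ if $K$ is large. Apply Corollary \ref{lattice} to the average of the two representations. It follows that $\mu$ is Ritt if and only if $\beta(\mu)<\infty$. This covers every non-degenerate unimodal measure on $\Z$, wherever its mode lies.
\end{rem}

Some hypothesis beyond symmetry is needed, as a lacunary measure shows.

\begin{example}\label{lac}
Let $\mu(0)=1/2$ and $\mu(\pm2^{j^2})=pj^{-2}$ for $j\ge1$, where $p$ is a normalizing constant. Then $\widehat\mu\ge0$, so $\beta(\mu)=1$. Put $\mu_t=e^{t(\mu-\delta_0)}$. Fix $\varepsilon>0$, let $n\to\infty$, and let $s$ be either $t_n=n^{4/3}$ or $(1+\varepsilon)t_n$.

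With probability tending to $1$, the associated compound Poisson process makes at most $n^2$ jumps up to time $s$. Moreover, no two of them have the same index $j>n$, since the expected number of such pairs is $O(s^2n^{-3})$. The position is then
\[
\sum_{j>n}\epsilon_j2^{j^2}+r,\qquad \epsilon_j\in\{0,\pm1\},\quad |r|\le n^22^{n^2},
\]
and for large $n$ this representation is unique. So the position determines the number of jumps of index greater than $n$. That number is Poisson with mean asymptotic to $2ps/n\to\infty$. Therefore $\|\mu_{t_n}-\mu_{(1+\varepsilon)t_n}\|\to2$.

Since this norm is at most $\varepsilon Y(1-\widehat\mu)$, we get $Y(1-\widehat\mu)=\infty$. Averaging over the Poisson distribution gives $Y(1-\widehat\mu)\le R(\mu)$, so $\mu$ is not Ritt.
\end{example}

Next we determine the angle of holomorphy in the symmetric case. We also cover rotation invariant L\'evy measures, which may be carried by spheres and then dominate no mixture of segments. Example \ref{lac} shows that the restriction $d\ge2$ below is necessary.

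\begin{thm}\label{angle}
Let $\Psi$ be a L\'evy exponent on $\R^d$. Suppose that either
\begin{itemize}
\item[(i)] $\Psi$ is real and its L\'evy measure is star unimodal, or
\item[(ii)] $d\ge2$ and $\Psi$ is rotation invariant.
\end{itemize}
Then, with $N$ depending only on $d$,
\begin{equation}\label{complex}
\|e^{-z\Psi}\|\le C\Big(\frac{|z|}{\re z}\Big)^N,\qquad \re z>0 .
\end{equation}
In particular, the semigroup is bounded holomorphic of angle $\pi/2$ on $L^1(\R^d)$.
\end{thm}

\begin{proof}
In case (i) let $\tau_a=(\sigma_a+\sigma_{-a})/2$. In case (ii) let $\tau_a$ be the uniform distribution on the sphere of radius $|a|$. Then $\widehat\tau_a(\xi)$ is the value of one fixed real characteristic function at $\ip a\xi$ or at $|a||\xi|$, respectively. That characteristic function belongs to an absolutely continuous law on $[-1,1]$. Hence
\begin{equation}\label{tau}
1-\widehat\tau_a(\xi)\ge c\min\Big(1,\int\ip\xi x^2\,\tau_a(dx)\Big).
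\end{equation}

In both cases $\Psi(\xi)=\ip{Q\xi}\xi+\int(1-\widehat\tau_a(\xi))\,\gamma(da)$, and $Q$ is scalar in case (ii). The quadratic part is a pointwise limit of finite sums of terms $\lambda(1-\widehat\tau_a)$, with $\lambda\to\infty$ and $a\to0$. We can also truncate and mollify $\gamma$. By lower semicontinuity we may thus assume that $Q=0$ and that $\gamma$ is absolutely continuous with finite mass $\Lambda$. Replacing $\Psi$ by $(\re z)\Psi$, we may assume that $\re z=1$.

\emph{Step 1: selecting the large jumps.} From a finite set of at least $m$ vectors we select $a_1,\dots,a_m$ one after another. At step $j$ we take the unselected vector that maximizes a seminorm $p_j$, which depends only on $a_1,\dots,a_{j-1}$.

In case (i), let $m=2d^2$ and divide the steps into $2d$ rounds of $d$ steps. Let $p_j$ be the distance to the span of the vectors already selected in the current round. In case (ii), let $m=4d+3$ and $p_j(x)=|x|$. Since $\gamma$ is absolutely continuous, ties and linear degeneracies occur only on null sets.

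For $\mathbf a=(a_1,\dots,a_m)$, put $\tau_{\mathbf a}=\tau_{a_1}\cdots\tau_{a_m}$ and
\[
\K=\K(\mathbf a)=\{x:p_j(x)\le p_j(a_j)\text{ for }j=1,\dots,m\}.
\]
This is a symmetric convex body. Let $\mathcal S$ be the set of tuples with $p_j(a_l)<p_j(a_j)$ whenever $l>j$. Up to null sets, a tuple $\mathbf a$ is the one selected if and only if $\mathbf a\in\mathcal S$ and all the other vectors lie in $\K(\mathbf a)$.

Write $\nu=\int\tau_a\,d\gamma$, $\nu_\K=\int_\K\tau_a\,d\gamma$ and $\Psi_\K=\gamma(\K)-\widehat\nu_\K$. Among $n\ge m$ vectors there are $n!/(n-m)!$ ordered choices of $m$, so by symmetry
\[
\frac{\nu^n}{n!}=\int_{\mathcal S}\tau_{\mathbf a}\,\frac{\nu_\K^{\,n-m}}{(n-m)!}\,\gamma^{\otimes m}(d\mathbf a).
\]
Multiplying by $z^ne^{-z\Lambda}$ and summing over $n$, we get
\begin{equation}\label{expand}
e^{-z\Psi}=e^{-z\Lambda}\sum_{n<m}\frac{(z\widehat\nu)^n}{n!}
+z^m\int_{\mathcal S}e^{-z\gamma(\K^c)}\,\widehat\tau_{\mathbf a}\,e^{-z\Psi_\K}\,\gamma^{\otimes m}(d\mathbf a).
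\end{equation}
The first term has norm at most $|z|^m$. Evaluating \eqref{expand} at $z=1$ and $\xi=0$ shows that $\int_{\mathcal S}e^{-\gamma(\K^c)}\,d\gamma^{\otimes m}\le1$, whatever $\gamma$ is. So \eqref{complex} will follow, with $N=m+d$, once we prove that
\begin{equation}\label{local}
\|\widehat\tau_{\mathbf a}\,e^{-z\Psi_\K}\|\le C|z|^d .
\end{equation}

\emph{Step 2: the selected jumps are smoothing.} Let $B$ be the Euclidean unit ball. We claim that, after a linear change of variables, $\K\subset B$ and
\begin{equation}\label{top}
\|\partial^\alpha\tau_{\mathbf a}\|\le C,\qquad |\alpha|\le2d .
\end{equation}

In case (i), let $v_1,\dots,v_d$ be the vectors of one round, and write $x\in\K$ as $\sum t_iv_i$. Use the Gram--Schmidt basis of $v_1,\dots,v_d$. By the selection rule, the $i$th coordinates of $x$ and of each $v_l$, $l>i$, are at most that of $v_i$ in modulus. Hence $|t_i|\le1+\sum_{l>i}|t_l|$, and so $\sum|t_i|\le2^d$.

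The density of $S$ has bounded variation, so $\|\partial_v\tau_v\|\le C$. It follows that $\|\partial_x(\tau_{v_1}\cdots\tau_{v_d})\|\le C$ for $x\in\K$. By John's theorem we can change variables so that $\K\subset B\subset\sqrt d\,\K$. Placing at most one derivative on each of the $2d$ rounds gives \eqref{top}.

In case (ii), dilate so that $\K=B$. The radii $r_j=|a_j|$ then satisfy $r_1\ge\dots\ge r_m=1$. The measure $\tau_{\mathbf a}$ is carried by the shell $\{||x|-r_1|\le mr_2\}$, whose volume is at most $Cr_1^{d-1}r_2$. The Bessel function estimate $|\widehat\tau_a(\xi)|^2\le C(1+|a||\xi|)^{1-d}$ and the assumption $d\ge2$ give
\[
|\widehat\tau_{\mathbf a}(\xi)|^2\le C\,r_1^{1-d}r_2^{-1}\,|\xi|^{-d}(1+|\xi|)^{2-m}.
\]
For $1\le|\alpha|\le2d$ it follows that $\|\partial^\alpha\tau_{\mathbf a}\|_{L^2}^2\le Cr_1^{1-d}r_2^{-1}$. The Cauchy--Schwarz inequality on the shell now yields \eqref{top}; the case $\alpha=0$ is trivial.

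\emph{Step 3: the remaining jumps.} By \eqref{top}, $\|(1+|\xi|^2)^d\,\widehat\tau_{\mathbf a}\|\le C$. So \eqref{local} reduces to
\[
\|f\|\le C|z|^d,\qquad f(\xi):=(1+|\xi|^2)^{-d}e^{-z\Psi_\K(\xi)} .
\]
The measure $\nu_\K$ is symmetric and carried by $B$. Put $q(\xi)=\int\ip\xi x^2\,\nu_\K(dx)$. From \eqref{tau} we get $\Psi_\K(\xi)\ge c\,q(\xi)/(1+|\xi|^2)$, and hence
\[
|f(\xi)|\le C\big(1+|\xi|^2+q(\xi)\big)^{-d}.
\]
Choose a symmetric matrix $D$ with $|D\zeta|^2+q(D\zeta)=|\zeta|^2$ for all $\zeta\in\R^d$. Then $D$ is an invertible contraction, $\int|Dx|^2\,\nu_\K(dx)\le d$, and
\[
\Psi_\K(D\zeta)=\int\big(1-\cos\ip\zeta{Dx}\big)\,\nu_\K(dx).
\]
The first derivatives of this function are bounded by $d|\zeta|$, and the higher ones by $d$. The derivatives of $(1+|D\zeta|^2)^{-d}$ of order at most $d$ are bounded by $C(1+|D\zeta|^2)^{-d}$. Therefore
\[
|\partial^\alpha(f\circ D)(\zeta)|\le C|z|^d(1+|\zeta|)^d\,|f(D\zeta)|\le C|z|^d(1+|\zeta|)^{-d},\qquad|\alpha|\le d .
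\]
By \eqref{sob}, $\|f\|=\|f\circ D\|\le C|z|^d$. This proves \eqref{complex}.

Finally, $z\mapsto e^{-z\Psi}$ is locally bounded in norm, and it is holomorphic after evaluation at each $\xi$. These evaluations separate measures, so the map is holomorphic in norm \cite[Theorem A.7]{ABHN}.
\end{proof}

As in \cite{GT1}, estimates of this kind give rates of approximation. A classical problem is to compare $F^n$ with its accompanying compound Poisson law, uniformly in $F$. For symmetric laws with $\widehat F$ bounded away from $-1$, Arak and Zaitsev obtained the rate $1/n$ on intervals and on polyhedra; see \cite{GZ}. For our two classes the same rate holds on all Borel sets.

\begin{cor}
Let $F$ be a probability measure on $\R^d$. Suppose that $F$ is symmetric and star unimodal, or that $d\ge2$ and $F$ is rotation invariant. Then
\[
\|F^n-e^{n(F-\delta_0)}\|\le C/n,\qquad\|F^n-F^{n+1}\|\le C/n,\qquad n\ge1 .
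\]
\end{cor}

\begin{proof}
Let $n\ge2$. The measure $F$ is a mixture of the $\tau_a$, so $\widehat F\ge-1+\delta$ for some $\delta=\delta(d)\in(0,1)$. Thus $\Psi=n(1-\widehat F)$ satisfies the hypothesis of Theorem \ref{angle} and takes values in $[0,(2-\delta)n]$.

Put $E_n(s)=(1-s/n)^n-e^{-s}$, and consider the rectangle
\[
-2\le\re s\le(2-\delta/2)n+1,\qquad |\im s|\le1 .
\]
There the numbers $1-s/n$ and $e^{-s/n}$ differ by at most $C|s|^2/n^2$. Both have modulus at most $\exp((C-\delta\re s/4)/n)$. Hence $|E_n(s)|\le Cn^{-1}|s|^2e^{-\delta\re s/8}$ on the rectangle.

Let $\chi_n$ be a smooth function equal to $1$ on $[0,(2-\delta)n]$ and supported in $[-1,(2-\delta/2)n]$, with derivatives bounded independently of $n$. Put $w(s)=e^{\delta s/10}\chi_n(s)E_n(s)$. By Cauchy's estimates, $w$ and its first $N+2$ derivatives have $L^1$ norm at most $C/n$. So $|\widehat w(y)|\le Cn^{-1}(1+|y|)^{-N-2}$. Fourier inversion gives
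\[
E_n(\Psi)=\frac1{2\pi}\int_\R\widehat w(y)\,e^{-(\delta/10+iy)\Psi}\,dy,
\]
and \eqref{complex} yields $\|E_n(\Psi)\|\le C/n$. This is the first inequality. The second follows from the first and from $\|(\delta_0-F)e^{n(F-\delta_0)}\|\le C/n$, which is a consequence of \eqref{complex} and Cauchy's formula.
\end{proof}

One point is left open. For non-symmetric star unimodal L\'evy measures, Corollary \ref{star} shows that the angles of holomorphy on $L^1$ and on $L^2$ are comparable, but we have not proved that they are equal. The proof of Theorem \ref{angle} does not apply there, because removing the large jumps creates a drift.

\end{document}
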